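\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\widetilde{SL}_2(\R)}

\title[An elementary surgery obstruction]{An elementary surgery obstruction for hyperbolic integer homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom and Lidman used Heegaard Floer homology to find infinitely many integer homology spheres, hyperbolic or with arbitrarily complicated JSJ decomposition, that do not arise by surgery on a knot in $S^3$. We give a short proof of their theorem. As in the work of Chen and Lodha, the obstruction is that no single element normally generates the fundamental group. We prove this from scratch, using the intermediate value theorem, a dimension count, and Euler's formula.
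\end{abstract}

\maketitle

\section*{}

Every closed oriented three-manifold has a surgery description on a link in $S^3$ \cite{Lickorish, Wallace}, but it is hard to show that an irreducible integer homology sphere needs more than one component. The first examples are due to Auckly \cite{Auckly}, and the first infinite family, which is Seifert fibered, to Hom, Karakurt, and Lidman \cite{HKL}. Hom and Lidman \cite{HL} then deduced the theorem below from several consequences of the Heegaard Floer surgery formula. More recently, Daemi, Liu, and Miller Eismeier \cite{DLM} used instanton homology to show that the number of components needed is unbounded.

The work closest to this note is that of Chen and Lodha \cite{CL}. They proved that a free product of two nontrivial left-orderable groups is never normally generated by one element, and so obtained infinitely many hyperbolic examples without Floer homology. The hard step in their argument is the existence of \emph{relative stackings} \cite[Theorem F]{CL}. It is proved by building an action on the line for each prefix of a word, and combining these actions by blow-ups. Gonz\'alez, Mittal, and Wood \cite{GMW} shortened the rest of the argument, but quote this step. Our contribution is to replace it: in the case needed for surgery, it is enough to conjugate the action of one free factor by a generic polynomial.

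\begin{Theorem}[Hom--Lidman]\label{thm:main}
Among the integer homology spheres that cannot be obtained by surgery on a knot in $S^3$, there are
\begin{enumerate}
\item infinitely many that are hyperbolic, and
\item for each nontrivial knot $J\subset S^3$, infinitely many that are irreducible and whose JSJ pieces are those of the exterior of $J$ together with one more hyperbolic piece.
\end{enumerate}
All of these manifolds can be chosen, simultaneously, to lie in distinct rational homology cobordism classes.
\end{Theorem}

The decompositions in (2) are arbitrarily complicated, since cabling $J$ adds a Seifert piece and Whitehead doubling adds a hyperbolic piece. All cobordisms and concordances are smooth.

We will deduce Theorem~\ref{thm:main} from three propositions. The first two give the obstruction. They concern an element of a free product $A*B$ of the form
\begin{equation}\label{eq:w}
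w=g_\ell\cdots g_2g_1,
\end{equation}
where $\ell\geq 2$ is even, $g_i\in A\setminus\{1\}$ for odd $i$, and $g_i\in B\setminus\{1\}$ for even $i$. Following \cite{CL}, a (relative) \emph{stacking} of $w$ is an action of $A*B$ on $\R$ by increasing homeomorphisms, together with \emph{distinct} points $x_i$, $i\in\Z/\ell$, such that $g_ix_{i-1}=x_i$ for all $i$.

Let $\D$ be the group of increasing real-analytic diffeomorphisms of $\R$ that commute with $x\mapsto x+1$. Each element of $\D$ moves points a bounded distance, and each nontrivial element has only countably many fixed points.

\begin{proposition}\label{prop:stacking}
Let $A$ and $B$ be countable subgroups of $\D$, and let $w\in A*B$ be as in \eqref{eq:w}. If $w$ is not a proper power, and its projections $w_A\in A$ and $w_B\in B$ are both nontrivial, then $w$ has a stacking.
\end{proposition}

\begin{proof}
After conjugating one or both of $A$ and $B$ by $x\mapsto -x$, we may assume that $w_A$ moves some point up and $w_B$ moves some point down. Let $T$ be the set of real polynomials of degree $\ell+1$ whose derivative is everywhere positive. This is a nonempty open subset of the space $\R^{\ell+2}$ of coefficients. Each $t\in T$ is a diffeomorphism of $\R$, and defines an action $\rho_t$ of $A*B$ by
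\[
\rho_t(a)=a \quad (a\in A), \qquad \rho_t(b)=tbt^{-1}\quad (b\in B).
\]

\emph{Step 1: $\rho_t(w)$ has a fixed point for all $t$ in a nonempty open set.}
Fix $t\in T$. The limits below are uniform on compact sets. Put $s(z)=t(z+k)$, where $k$ is an integer. Then $s^{-1}\rho_t(b)s=b$ for $b\in B$. For $a\in A$ we have $s^{-1}\rho_t(a)s\to\mathrm{id}$ as $k\to\infty$, because $a$ moves points a bounded distance and the derivative of $t^{-1}$ tends to zero at infinity. Hence $s^{-1}\rho_t(w)s\to w_B$. It follows that $\rho_t(w)$ moves some point down, for every $t\in T$.

Now put $e(z)=\varepsilon z$ with $\varepsilon>0$, so that $t\circ e\in T$. As $\varepsilon\to0$ we have $ebe^{-1}\to\mathrm{id}$ for $b\in B$, and therefore $\rho_{t\circ e}(w)\to w_A$. So the open set of $t\in T$ for which $\rho_t(w)$ moves some point up is nonempty. For these $t$, the intermediate value theorem gives a fixed point.

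\emph{Step 2: a dimension count.}
For a finite set $X\subset\R$, let $\alpha$ and $\beta$ be the numbers of free $A$-orbits and free $B$-orbits, under $\rho_t$, that meet $X$. We claim that for almost every $t\in T$,
\begin{equation}\label{eq:generic}
\alpha+\beta\geq |X| \qquad\text{for all $X$ with $|X|\leq\ell$.}
\end{equation}
Suppose that this fails for $t$ and $X=\{\xi_1,\dots,\xi_m\}$, and put $\eta_k=t^{-1}(\xi_k)$. Choose points $u_1,\dots,u_\alpha$ on the free $A$-orbits meeting $X$. Each $\xi_k$ either has the form $a(u_r)$ with $a\in A$, or is one of the countably many points with nontrivial stabilizer in $A$. The $\eta_k$ are described in the same way by the original action of $B$ and points $v_1,\dots,v_\beta$. Thus, once we fix one of countably many patterns, the $\xi_k$ and $\eta_k$ are smooth functions of $(u,v)\in\R^{\alpha+\beta}$. The equations $t(\eta_k)=\xi_k$ say that
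\[
t(z)=L(z)+q(z)\prod_{k=1}^m(z-\eta_k),
\]
where $q$ is a polynomial with $\ell+2-m$ coefficients and $L$ is the Lagrange interpolant, which is smooth in $(u,v)$ wherever the $\eta_k$ are distinct. So the $t$ that violate \eqref{eq:generic} lie in countably many smooth images of manifolds of dimension $\alpha+\beta+\ell+2-m<\ell+2$. These have measure zero, proving the claim.

\emph{Step 3: the points are distinct.}
Choose $t$ satisfying \eqref{eq:generic} such that $\rho_t(w)$ fixes a point $x_0$. Define $x_i=\rho_t(g_i)x_{i-1}$, so that $x_\ell=x_0$. Let $X$ be the set of these points and $m=|X|$. Each $x_i$ is carried into $X$ by both $g_{i+1}$ and $g_i^{-1}$, hence by a nontrivial element of each factor. So a free orbit of either factor that meets $X$ does so at least twice, and $\alpha,\beta\leq m/2$. By \eqref{eq:generic}, $\alpha=\beta=m/2$. Thus the free $A$-orbits partition $X$ into pairs, and so do the free $B$-orbits.

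Regard these pairs as the edges of a graph on $X$, in which each vertex meets one $A$-edge and one $B$-edge. The closed walk $x_0,x_1,\dots,x_\ell$ visits every vertex and alternates between the two kinds of edge. So the graph is a cycle of length $m$, and the walk goes around it $\ell/m$ times. Since the orbits are free, each step of the walk determines its letter $g_i$. Hence $w=(g_m\cdots g_1)^{\ell/m}$. As $w$ is not a proper power, $m=\ell$.
\end{proof}

The next proposition is due to Chen and Lodha, and we include a full proof. It uses oriented pictures as in \cite[Section 2]{GMW}, where this approach is also credited to Short.

\begin{proposition}\label{prop:planar}
Let $A$ and $B$ be groups, and let $w\in A*B$ be as in \eqref{eq:w}. If $w$ has a stacking, then its normal closure contains no nontrivial element of $A$.
\end{proposition}

\begin{proof}
Form a space $Z$ by joining complexes $Z_A$ and $Z_B$, with fundamental groups $A$ and $B$, by an edge with midpoint $*$. We multiply loops from right to left. Represent $w$ by a loop $\gamma$ that crosses $*$ exactly $\ell$ times, and assign the \emph{height} $x_i$ to the crossing between $g_i$ and $g_{i+1}$.

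Suppose that $a\in A\setminus\{1\}$ is a product of conjugates of $w^{\pm1}$. Then there is a map $f\colon S\to Z$, where $S$ is a disk with holes, which sends the outer boundary to a loop in $Z_A$ representing $a$ and the boundary of each hole to $\gamma^{\pm1}$. Take the number of holes to be minimal; it is positive since $a\neq1$. Make $f$ transverse to $*$. Ignoring closed curves, view the arcs of $f^{-1}(*)$ as the edges of a plane graph whose vertices are the holes. The edge ends at each vertex have heights $x_1,\dots,x_\ell$.

The two ends of an edge have different heights. Otherwise they correspond to the same crossing of $\gamma$. The oriented boundary of $S$ crosses the edge in opposite directions at its two ends, so the edge then joins a copy of $\gamma$ to a copy of $\gamma^{-1}$. A curve surrounding the edge and these two holes reads a cyclic permutation of $w$ followed by its inverse. We can therefore redefine $f$ inside this curve and remove both holes, contrary to minimality.

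Direct each edge from its lower end to its higher end. Take an innermost component of the graph, so that its bounded faces are disks containing no holes. If it has $V$ vertices, $E$ edges, and $F$ bounded faces, then $V-E+F=1$. It has $2E$ corners, a corner being the arc between consecutive edge ends at a vertex. Call a corner \emph{mixed} if one of these ends is incoming and the other is outgoing. At each vertex the highest end is incoming and the lowest is outgoing, so each vertex has at least two mixed corners.

Now walk around a bounded face, in either direction, passing $r$ corners. The $k$th corner leads from a height $p_k$ to a height $q_k$, and reads a letter $h_k=g_i^{\pm1}$ with $h_kp_k=q_k$. The face is a disk and the edges map to $*$, so $h_r\cdots h_1=1$. If every edge pointed in the direction of the walk, then $h_kp_k<p_{k+1}$ for all $k\in\Z/r$. Since the action is increasing, this would give $h_r\cdots h_1p_1<p_1$, which is impossible. So the edges change direction at least twice around the face; that is, the face has at least two unmixed corners. Counting corners gives $2E\geq 2V+2F$, contradicting $V-E+F=1$.
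\end{proof}

The last proposition is standard; compare \cite{Gordon} and \cite[Proposition 3.2]{BW}. Write $E_K$ for the exterior of a knot $K$.

\begin{proposition}\label{prop:glue}
Let $K$ be a knot in an integer homology sphere $Y$ that is concordant in $Y\times I$ to the unknot, and let $J\subset S^3$ be any knot. Let $M=E_K\cup E_J$, where the gluing takes the longitude of $K$ to the meridian of $J$. Then $\pi_1(M)$ surjects onto $\pi_1(Y)$, and $M$ is integer homology cobordant to $Y$. In particular, $M$ is an integer homology sphere.
\end{proposition}

\begin{proof}
Projecting the concordance to $Y$ shows that $K$ is null-homotopic. Hence the surjection $\pi_1(E_K)\to\pi_1(Y)$ is trivial on $\pi_1(\partial E_K)$, and it extends to $\pi_1(M)$ by sending $\pi_1(E_J)$ to the identity.

By excision, the exterior $C$ of the concordance is a homology cobordism, a product along the boundary, from $E_K$ to the unknot exterior $Y\#(S^1\times D^2)$. The product structure takes the longitude of $K$ to $\partial D^2$, since each generates the kernel of $H_1(T^2)\to H_1(C)$. So $C\cup(E_J\times I)$ is a homology cobordism from $M$ to $Y\#S^3=Y$.
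\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Brieskorn homology sphere $\Sigma=\Sigma(2,3,7)$ is the quotient of $\SL$ by an infinite discrete subgroup $\Gamma\cong\pi_1(\Sigma)$ \cite{Milnor}. The action of $\SL$ on the universal cover of $\R P^1$ embeds $\Gamma$ in $\D$. Suppose that $\Gamma*\Gamma$ has a normal generator, and choose one, $w$, of least length in the free product. Its projections normally generate the two factors, so both are nontrivial. By minimality, $w$ has the form \eqref{eq:w} after a cyclic permutation, and it is not a proper power. Propositions~\ref{prop:stacking} and~\ref{prop:planar} now show that $w$ is not a normal generator after all.

A knot group is normally generated by a meridian, and so are its quotients. Therefore \emph{a three-manifold whose fundamental group surjects onto $\Gamma*\Gamma$ is not surgery on a knot in $S^3$.}

Let $P$ be the Poincar\'e homology sphere, and put $Y_j=\Sigma\#\Sigma\#(\#_jP)$ for $j\geq0$. Myers \cite[Theorem 7.1]{Myers} showed that every knot in a closed oriented three-manifold is concordant to a knot with hyperbolic exterior. Choose such a knot $K_j\subset Y_j$ concordant to the unknot. Let $M_j=E_{K_j}\cup E_J$ be as in Proposition~\ref{prop:glue}, where $J$ and the gluing may depend on $j$. Then $M_j$ is an integer homology sphere, and $\pi_1(M_j)$ surjects onto $\pi_1(Y_j)$ and hence onto $\Gamma*\Gamma$. So $M_j$ is not surgery on a knot in $S^3$.

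When $J$ is the unknot, the possible gluings give the $1/n$-surgeries on $K_j$. For large $n$ these are hyperbolic, since all but finitely many fillings of a one-cusped hyperbolic manifold are hyperbolic \cite[Theorem 5.8.2]{Thurston}. When $J$ is nontrivial, both $E_{K_j}$ and $E_J$ are irreducible with incompressible boundary, so $M_j$ is irreducible and the gluing torus is incompressible. Since $E_{K_j}$ is hyperbolic, the JSJ pieces of $M_j$ are $E_{K_j}$ and the pieces of $E_J$. There are only countably many knots $J$, so we can use each of them for infinitely many $j$.

It remains to show that the $M_j$ lie in distinct rational homology cobordism classes, which also shows that each of these families is infinite. Suppose that $M_i$ and $M_j$ are rationally homology cobordant, with $i<j$. By Proposition~\ref{prop:glue}, so are $Y_i$ and $Y_j$, and hence $\#_{j-i}P$ bounds a rational homology ball. Glue this ball to the boundary connected sum of $j-i$ copies of the $E_8$ plumbing. The result is a closed oriented smooth four-manifold whose intersection form is nonzero, even, and definite. This contradicts Donaldson's theorem \cite{Donaldson} that a definite intersection form of such a manifold is diagonalizable over $\Z$.
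\end{proof}

\begin{remark}
Gauge theory enters only through Donaldson's theorem in the last paragraph, and plays no part in the surgery obstruction. Some input from smooth four-manifold topology is needed to separate the cobordism classes, because every integer homology sphere bounds a contractible topological four-manifold \cite{Freedman}. Proposition~\ref{prop:stacking} uses its hypotheses on $A$, $B$, and $w$, so we do not recover the theorem of Chen and Lodha for all left-orderable groups.
\end{remark}

\section*{Acknowledgments}
Several other ideas above are borrowed. Stackings originate with Louder and Wilton \cite{LW}, and pictures with oriented edges with Duncan and Howie \cite{DH}. Chen and Lodha also find their fixed point by the intermediate value theorem, and also count changes of direction around faces. Genericity is a familiar way to rule out relations in one-dimensional dynamics; see \cite{Ghys}. Null-homotopic hyperbolic knots were used to transfer the obstruction to hyperbolic manifolds in \cite{HW} and in \cite{CL}, where the suggestion is credited to Dunfield. The work of Myers is applied to surgery numbers in \cite{DLM}, and Poincar\'e summands are used to separate cobordism classes in \cite{HL}.

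\end{document}
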